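\documentclass[amsmath,amssymb,notitlepage]{revtex4-1}

\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\iden}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{How close to linear are almost-symmetries?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The answer depends on whether their values are states. Consider a map from the pure states on $\comp^d$ to the Hermitian $d\times d$ matrices that preserves transition probabilities up to an additive $\eps$. We show that it is within $C\sqrt{\eps d/\ln d}$ of a linear map in Hilbert-Schmidt norm. We also show that the factor $\sqrt{d/\ln d}$ is optimal, even for the operator norm. This closes the exponential gap between the bounds of Cuesta and Wolf. More precisely, we find the worst-case distance up to constant factors for $\eps\geq d^{-a}$, with any fixed $a<3/2$, and up to a factor of order $\sqrt{\ln d}$ for all smaller $\eps$. If the values of the map are states, then it is within $C\min\{1,\eps\ln d\}$ of a unitary or antiunitary conjugation in trace norm. This is optimal for all $d$ and $\eps$.
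\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of results}

Symmetries of a quantum system are transformations of its pure states that leave all transition probabilities unchanged. Linearity is not part of this definition, but it follows from it~\cite{Wig31,Barg64}. Writing $\PP$ for the set of rank-one orthogonal projections on $\comp^d$, the finite-dimensional statement is:

\begin{theorem}[Wigner]
If $f:\PP\to\PP$ satisfies $\Tr f(X)f(Y)=\Tr XY$ for all $X,Y\in\PP$, then $f(X)=UXU^*$ for a unitary or antiunitary $U$.
\end{theorem}

This paper is about how much of the conclusion survives a small error in the hypothesis. Let $\cT$ be the space of Hermitian $d\times d$ matrices. We call $f:\PP\to\cT$ an \emph{$\eps$-symmetry} if
\begin{equation}\label{eq:W}
\left|\Tr f(X)f(Y)-\Tr XY\right|\leq\eps\qquad\text{for all }X,Y\in\PP .
\end{equation}
We measure its distance to the linear maps $T:\cT\to\cT$ in the Schatten $p$-norm by
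\[
\Delta_p(f):=\inf_T\sup_{X\in\PP}\norm{f(X)-T(X)}_p .
\]

Earlier work on the stability of Wigner's equation includes Refs.~\cite{Ch06,IT15}. Cuesta and Wolf~\cite{CW} proved $\Delta_2(f)\leq4d\sqrt\eps$ for every $\eps$-symmetry. They also showed that a spiral map with $\eps$ of order $1/\ln d$ has $\Delta_\infty(f)\geq1/3$, and asked for the true dependence on $d$. Cuesta~\cite{Cu19} then used type and cotype to obtain
\[
\Delta_2(f)\leq(C\log_2d)^{2+\frac12\log_2\log_22d}\sqrt{d\eps}
\]
for maps $f:\PP\to\PP$. To our knowledge these are the best previous bounds, and the gap between them is exponential. The recent work of Looi~\cite{Looi} treats a related problem for the trace and Bures metrics. It gives dimension-free stability on the positive cone and shows that there is none on the state space.

We close the gap in both settings, and the two answers are different. For general $\eps$-symmetries the relevant quantity is
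\begin{equation}\label{eq:omega}
\omega(d,\eps):=\min\left\{1,\ \sqrt{\frac{d\eps}{\ln d}},\ \frac{d\eps}{\sqrt{\ln d}}\right\}.
\end{equation}
Thms.~\ref{th:upper} and~\ref{th:lower} show that, for every fixed $a<3/2$,
\begin{equation}\label{eq:summary}
c\,\omega(d,\eps)\ \leq\ \sup_f\Delta_\infty(f)\ \leq\ \sup_f\Delta_2(f)\ \leq\ C_a\,\omega(d,\eps)\qquad(d^{-a}\leq\eps\leq1).
\end{equation}
In particular, the best constant in a bound of the form $\Delta_2(f)\leq\kappa(d)\sqrt\eps$, valid for all $\eps$, has order $\sqrt{d/\ln d}$. For smaller $\eps$ the lower bound in Eq.~\eqref{eq:summary} still holds, and our upper bound exceeds it by a factor of order at most $\sqrt{\ln d}$.

For maps whose values are states, which includes the setting of Ref.~\cite{Cu19}, the error is much smaller. Thm.~\ref{th:states} gives the sharp order $\min\{1,\eps\ln d\}$ for all $d$ and $\eps$. Moreover, the approximating map can be taken to be an exact Wigner symmetry.

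\section{Preliminaries}

Throughout, $d\geq2$ and $0<\eps\leq1$. The letters $c,C$ and the constants in $O(\cdot)$ are positive and absolute. The space $\cT$ is a real Hilbert space with $\langle A,B\rangle=\Tr AB$. For any $x\in\comp^d$, normalized or not, we write $P_x:=|x\rangle\langle x|$. A function on $\PP$ is called linear if it is the restriction of a linear function on $\cT$. Constants are linear, since $\Tr X=1$ on $\PP$. Allowing $T$ to take non-Hermitian values would not change $\Delta_p(f)$, because one can pass to the Hermitian part.

We need two general lemmas, in which $V$ and $W$ are finite-dimensional real Hilbert spaces. For a map $h:S\to W$ on a set $S\subseteq V$ and a finitely supported probability measure $\mu$ on $S$, put
\[
\dist_\mu(h):=\min_{T\text{ linear}}\Big(\int\norm{h(x)-Tx}^2d\mu(x)\Big)^{1/2}.
\]
This is a seminorm in $h$. The first lemma is a standard minimax principle.

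\begin{lemma}[From mean square to uniform approximation]\label{l:minimax}
Suppose $\dist_\mu(h)\leq D$ for every $\mu$ supported on at most $\dim V\cdot\dim W+1$ points of $S$. Then there is a linear $T$ with $\norm{h(x)-Tx}\leq D$ for all $x\in S$.
\end{lemma}
\begin{proof}
We may assume that $S$ spans $V$. For a finite spanning set $S_0\subseteq S$, the function $T\mapsto\max_{x\in S_0}\norm{h(x)-Tx}^2$ is convex and coercive. At a minimizer $T_0$, zero is a convex combination of the gradients of those terms that attain the maximum. By Carath\'eodory's theorem, $\dim V\cdot\dim W+1$ terms suffice. The weights form a measure $\mu$ for which $T_0$ also minimizes the mean square error. Hence the minimum equals $\dist_\mu(h)^2\leq D^2$. The maps $T$ that have error at most $D$ on $S_0$ thus form a nonempty compact set. These sets have the finite intersection property, so they have a common element.
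\end{proof}

Let $(u_i)_{i\in I}$ be a family that spans $V$. An \emph{$r$-representation} of $x\in V$ is a finite real combination $x=\sum_ic_iu_i$ with $\norm{c}_1\leq r$.

\begin{lemma}[Representations]\label{l:rep}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose every point of a compact set $S\subset V$ has an $r$-representation. Then there are $\sqrt2r$-representations $c(x)$, $x\in S$, that are continuous in $x$ and use only finitely many indices altogether. If $S=-S$, they can be chosen odd in $x$.
\item Suppose every unit vector of $V$ has an $r$-representation and $\dim W=\dim V$. Let $v_i\in W$ satisfy $|\langle v_i,v_j\rangle-\langle u_i,u_j\rangle|\leq\eta\leq1/(4r^2)$ for all $i,j$. Then
\[
\sum_ib_iu_i=0\quad\Longrightarrow\quad\Big\|\sum_ib_iv_i\Big\|\leq2r\eta\norm{b}_1 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix a basis within the family. For $x$ near $x_0$, add the coordinates of $x-x_0$ to an $r$-representation of $x_0$. Glue finitely many of these local choices with a partition of unity. If $S=-S$, pass to $(c(x)-c(-x))/2$.

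(ii) Apply (i) to the unit sphere. The map $\Phi(x):=\sum_ic_i(x)v_i$ is odd and continuous, and $\norm{\Phi(x)}^2\geq1-2r^2\eta\geq1/2$. Given a unit vector $a\in W$, the Borsuk--Ulam theorem provides an $x$ for which the projection of $\Phi(x)$ onto $a^\perp$ vanishes. Hence $a=\sum_jc'_jv_j$ with $\norm{c'}_1\leq2r$. Since $\sum_{i,j}c_j'b_i\langle u_j,u_i\rangle=0$, we get $|\langle a,\sum_ib_iv_i\rangle|\leq2r\eta\norm b_1$.
\end{proof}

\section{Almost-symmetries are closer to linear}\label{sec:upper}

The upper bounds are collected in the following theorem.

\begin{theorem}[Linear approximation]\label{th:upper}
Let $f:\PP\to\cT$ be an $\eps$-symmetry.
\begin{enumerate}[(i)]
\item $\displaystyle\Delta_2(f)\leq\min\Big\{\sqrt{d\eps},\ 87\sqrt{\frac{d\eps}{\ln d}}\Big\}$.
\item If $\eps\leq1/d$, then $\displaystyle\Delta_2(f)\leq\frac{C\,d\eps}{\sqrt{\ln(2+d^{3/2}\eps)}}$.
\end{enumerate}
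\end{theorem}

By Lemma~\ref{l:minimax} it is enough to bound $\dist_\mu(f)$ for one measure $\mu$ at a time. We split the target space into a subspace of dimension well below $d^2$ and its complement. On the subspace, a spectral estimate suffices. On the complement, we hide about $d/\ln d$ samples from $\mu$ in Gaussian noise. This replaces $f$ by a smooth function that is nearly linear.

The starting point sharpens the almost-linearity found in Lemma~2 of Ref.~\cite{CW}. For the rest of this section, put
\[
\delta:=\min\{\sqrt\eps,\,2\sqrt d\,\eps\}.
\]

\begin{lemma}[Almost-linearity]\label{l:almost}
If $\sum_jb_jX_j=0$ with $X_j\in\PP$ and $b_j\in\reals$, then $\|\sum_jb_jf(X_j)\|_2\leq\delta\norm b_1$.
\end{lemma}
\begin{proof}
Expanding the squared norm and using Eq.~\eqref{eq:W} gives the bound $\sqrt\eps\norm b_1$. If $\delta<\sqrt\eps$, then $\eps<1/(4d)$. In that case Lemma~\ref{l:rep}(ii) applies with $r=\sqrt d$, by the spectral theorem.
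\end{proof}

For a subspace $W\subseteq\cT$, let $\pi_W$ be the orthogonal projection onto it.

\begin{lemma}[Low-dimensional components]\label{l:low}
If $\dim W\leq k$, then for every $\mu$
\[
\dist_\mu(\pi_Wf)^2\leq\min\{k\delta^2,\ \sqrt k\,\eps\}.
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection of $L^2(\mu)$ onto the orthogonal complement of the linear functions. Define $R:\cT\to L^2(\mu)$ by $RA:=\Pi\langle A,f(\cdot)\rangle$. Least squares approximation can be done componentwise, so $\dist_\mu(\pi_Wf)^2=\Tr\pi_WR^*R$.

For $\varphi\in L^2(\mu)$ we have $R^*\varphi=\int(\Pi\varphi)f\,d\mu$ and $\int(\Pi\varphi)(X)\,X\,d\mu=0$. Lemma~\ref{l:almost} gives $\norm{R^*\varphi}_2\leq\delta\norm{\Pi\varphi}_{L^1}\leq\delta\norm\varphi_{L^2}$, and the first bound follows.

Let $K$ and $K_0$ be the integral operators on $L^2(\mu)$ with kernels $\langle f(X),f(Y)\rangle$ and $\langle X,Y\rangle$. Since $\Pi K_0=0$, we have $RR^*=\Pi(K-K_0)\Pi$. By Eq.~\eqref{eq:W} this operator has Hilbert-Schmidt norm at most $\eps$, and therefore so does $R^*R$. Cauchy-Schwarz gives the second bound.
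\end{proof}

The next lemma is the source of the logarithm.

\begin{lemma}[Gaussian smoothing]\label{l:smooth}
For every $\mu$ and every integer $m\geq1$ there is a subspace $W\subseteq\cT$ with
\[
\dim W\leq m\,e^{2d/m}\qquad\text{and}\qquad\dist_\mu(\pi_{W^\perp}f)\leq43\,\delta\sqrt m .
\]
\end{lemma}
\begin{proof}
As $f$ need not be measurable, we first regularize it. Lemma~\ref{l:rep}(i) gives finitely many $Y_i\in\PP$ and continuous coefficients with $X=\sum_ic_i(X)Y_i$ and $\norm{c(X)}_1\leq2$ on $\PP$. Define $F:\comp^d\to\cT$ by
\[
F(\lambda x):=|\lambda|^2\sum_ic_i(P_x)f(Y_i)\qquad(\norm x=1,\ \lambda\in\comp).
\]
This map is continuous and even, and it grows at most quadratically. Let $\sigma$ be a signed measure on $\comp^d$ with finite second moments, and suppose $\int P_z\,d\sigma(z)=\sum_jb_jX_j$ with $X_j\in\PP$. Then Lemma~\ref{l:almost} gives
\begin{equation}\label{eq:int}
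\Big\|\int F\,d\sigma-\sum_jb_jf(X_j)\Big\|_2\leq\delta\Big(2\int\norm z^2d|\sigma|(z)+\norm b_1\Big).
\end{equation}

\emph{Step 1: replacing $f$ by an average.} Let $\gamma$ be the Gaussian measure on $\comp^d$ with density proportional to $e^{-d\norm u^2}$. Take independent random variables $\xi\sim\gamma$, $X_1,\dots,X_m\sim\mu$ and uniform angles $\theta_1,\dots,\theta_m$. Write $X_j=P_{x_j}$ and put
\[
z:=\xi+\frac1{\sqrt m}\sum_{j=1}^me^{i\theta_j}x_j,\qquad\tilde f(X):=m\,\E[F(z)\,|\,X_1=X].
\]
Conditionally on $X_1,\dots,X_m$, the mean of $P_z$ is $\E P_\xi+\frac1m\sum_jX_j$, and $\E P_\xi=\iden/d$. We apply Eq.~\eqref{eq:int} to the conditional law of $z$ minus $\gamma$. It shows that
\[
D:=\E[F(z)\,|\,X_1,\dots,X_m]-\E F(\xi)-\frac1m\sum_jf(X_j)
\]
satisfies $\norm D_2\leq\delta(2\cdot3+1)=7\delta$.

The Hoeffding projections $\E[D|X_j]-\E D$ are the orthogonal projections of $D$ onto $m$ mutually orthogonal subspaces. By symmetry and Bessel's inequality, each has mean square at most $49\delta^2/m$. The first one equals $(\tilde f-f)(X_1)/m$ up to a constant. Since constants are linear,
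\begin{equation}\label{eq:step1}
\dist_\mu(f-\tilde f)\leq7\delta\sqrt m .
\end{equation}

\emph{Step 2: the average is nearly quadratic.} Put $w:=m^{-1/2}\sum_{j\geq2}e^{i\theta_j}x_j$ and $G(u):=\E F(u+w)$. Since $w$ is symmetric, $G$ is even. Write $G=Q+H$, where $Q$ is the projection of $G$ in $L^2(\gamma;\cT)$ onto the polynomials of degree at most two on $\comp^d=\reals^{2d}$. We claim that
\begin{equation}\label{eq:step2}
\norm H_{L^2(\gamma)}\leq36\,\delta .
\end{equation}
The Ornstein-Uhlenbeck operator $U_\rho G(u):=\E\,G(\rho u+\sqrt{1-\rho^2}\,\xi)$ multiplies the Hermite component of degree $n$ by $\rho^n$ (see Ref.~\cite{Jan}). So $L:=U_1-2U_{1/\sqrt2}+U_0$ annihilates degrees $0$ and $2$, and it multiplies degree $2n\geq4$ by $1-2^{1-n}\geq1/2$. Thus $\norm H_{L^2}\leq2\norm{LG}_{L^2}$.

On the other hand, $U_\rho G(u)$ is the integral of $F$ against a probability measure with second moment
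\[
\rho^2P_u+(1-\rho^2)\iden/d+\E P_w .
\]
This is affine in $\rho^2$. Hence $LG(u)=\int F\,d\sigma_u$ for a signed measure with $\int P_z\,d\sigma_u=0$ and $\int\norm z^2d|\sigma_u|\leq2\norm u^2+6$. Eq.~\eqref{eq:int} gives $\norm{LG(u)}_2\leq\delta(4\norm u^2+12)$. As $\E\norm\xi^4=1+1/d$, we obtain $\norm{LG}_{L^2}\leq18\delta$, which proves Eq.~\eqref{eq:step2}.

\emph{Step 3: the remainder is nearly low-dimensional.} By definition,
\[
\tilde f(P_x)=m\,\E\,G\big(\xi+e^{i\theta_1}x/\sqrt m\big).
\]
The contribution of $Q$ is a phase-invariant polynomial in $x$ of degree at most two, so it is linear in $P_x$. The law of $\xi+v$ has density $\exp(2d\re\langle v|u\rangle-d\norm v^2)$ with respect to $d\gamma(u)$, and this density has $L^2(\gamma)$-norm $e^{d\norm v^2}$. Averaging over $\theta_1$, we see that the contribution of $H$ is $m\,\mathsf H\psi_x$, where
\[
\mathsf H\psi:=\int H\psi\,d\gamma\qquad\text{and}\qquad\norm{\psi_x}_{L^2(\gamma)}\leq e^{d/m}.
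\]
The operator $\mathsf H:L^2(\gamma)\to\cT$ has Hilbert-Schmidt norm $\norm H_{L^2}\leq36\delta$. Let $W$ be spanned by its left singular vectors with singular value above $36\delta e^{-d/m}/\sqrt m$. Then $\dim W\leq me^{2d/m}$ and $\norm{m\,\pi_{W^\perp}\mathsf H\psi_x}_2\leq36\delta\sqrt m$. Together with Eq.~\eqref{eq:step1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:upper}]
Lemma~\ref{l:low} with $W=\cT$ and Lemma~\ref{l:minimax} give $\Delta_2(f)\leq\sqrt{d\eps}$. For the other bounds we use
\[
\dist_\mu(f)^2=\dist_\mu(\pi_{W^\perp}f)^2+\dist_\mu(\pi_Wf)^2 .
\]
Lemmas~\ref{l:minimax}, \ref{l:low} and~\ref{l:smooth} then give, for every integer $m\geq1$,
\begin{equation}\label{eq:master}
\Delta_2(f)^2\leq1849\,\delta^2m+\min\big\{\delta^2m\,e^{2d/m},\ \eps\sqrt m\,e^{d/m}\big\}.
\end{equation}

For (i), take $m=\lceil3d/\ln d\rceil\leq4d/\ln d$. Then $e^{d/m}\leq d^{1/3}\leq\sqrt m$. Using $\delta^2\leq\eps$, we get $\Delta_2(f)^2\leq1850\,\eps m\leq87^2d\eps/\ln d$.

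For (ii), use $\delta^2\leq4d\eps^2$ and put $b:=d^{3/2}\eps\leq\sqrt d$. If $b\leq3$, take $m=d$ and the first term of the minimum. This gives $\Delta_2(f)\leq87d\eps$. If $b>3$, take $m=\lceil2d/\ln b\rceil\leq3d/\ln b$. Then $e^{d/m}\leq\sqrt b$ and $d/m\leq b$, so the second term of the minimum is at most $\eps\sqrt{mb}\leq d\eps^2m$. Hence $\Delta_2(f)^2\leq Cd^2\eps^2/\ln b$.
\end{proof}

\section{Almost-symmetries that attain the bound}\label{sec:lower}

We now show that Thm.~\ref{th:upper} cannot be improved for $\eps\geq d^{-a}$, $a<3/2$, even if the error is measured in the operator norm.

\begin{theorem}[Inapproximability]\label{th:lower}
For all $d\geq2$ and $0<\eps\leq1$ there is an $\eps$-symmetry $f:\PP\to\cT$ with $\Delta_\infty(f)\geq c\,\omega(d,\eps)$.
\end{theorem}

We choose $d^4$ almost orthogonal planes in $\cT$ and rotate in all of them at once. A linear map cannot do this, because $\cT$ has dimension only $d^2$. However, any given pure state has a significant overlap with few of the planes, and we rotate only its significant coordinates. The planes are random. Their analysis is the usual union bound behind restricted isometry estimates (see Ref.~\cite{Ver}). Put
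\[
\ell:=\ln d,\qquad N:=d^4,\qquad k:=\lceil d/\ell\rceil .
\]

\begin{lemma}[Almost orthogonal planes]\label{l:planes}
There is a constant $C_1$ such that, for all sufficiently large $d$, there are an orthogonal map $\Lambda$ of $\cT$, states $X_1,\dots,X_N\in\PP$ and matrices $A_1,\dots,A_N\in\cT$ with the following properties. Here $\tau_1:=C_1\ell/d$ and $\tau_2:=C_1\sqrt\ell/d$.
\begin{enumerate}[(i)]
\item For all $i,j$,
\[
|\langle X_i,X_j\rangle-\delta_{ij}|\leq\tau_1,\qquad|\langle A_i,A_j\rangle-\delta_{ij}|\leq\tau_1,\qquad|\langle A_i,X_j\rangle|\leq\tau_2 .
\]
\item For every $Y\in\PP$ and every set $J$ of $k$ indices,
\[
\sum_{j\in J}\langle X_j,Y\rangle\leq C_1,\qquad\sum_{j\in J}|\langle A_j,Y\rangle|\leq C_1/\sqrt\ell .
\]
\item For every linear $S:\cT\to\cT$ we have $\max_j\norm{\Lambda A_j-SX_j}_\infty\geq1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use three standard facts. First, a uniform unit vector $v\in\reals^n$ satisfies $\E e^{\langle v,w\rangle}\leq e^{\norm w^2/2n}$. Second, a uniform $X\in\PP$ satisfies $\E\langle X,Y\rangle^n\leq n!/d^n$ for each $Y\in\PP$, and hence $\E e^{d\langle X,Y\rangle/2}\leq2$. Third, there is a net $\mathcal N\subset\PP$ of at most $9^{2d}$ points such that $\norm B_\infty\leq2\max_{Y\in\mathcal N}|\langle B,Y\rangle|$ for all $B\in\cT$.

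For a Haar-random orthogonal map $\Lambda$, each $\langle X,\Lambda Y\rangle$ is subgaussian with variance parameter $d^{-2}$. A union bound over $\mathcal N\times\mathcal N$, followed by the net property in each variable, yields a $\Lambda$ with
\begin{equation}\label{eq:flat}
\norm{\Lambda Y}_\infty\leq C/\sqrt d\qquad\text{for all }Y\in\PP .
\end{equation}
Fix this $\Lambda$. Take $3N$ independent uniform unit vectors $x_j,u_j,v_j\in\comp^d$ and put
\[
X_j:=P_{x_j},\qquad Z_j:=\frac{|u_j\rangle\langle v_j|+|v_j\rangle\langle u_j|}{\sqrt2},\qquad A_j:=\Lambda^{-1}Z_j .
\]
For fixed $Y\in\PP$ we have $\langle A_j,Y\rangle=\sqrt2\re\langle v_j|(\Lambda Y)u_j\rangle$. Conditioning on $u_j$ and using Eq.~\eqref{eq:flat} gives
\begin{equation}\label{eq:subg}
\E e^{t\langle A_j,Y\rangle}\leq e^{Ct^2/d^2}\qquad(t\in\reals).
\end{equation}

(i) With probability tending to one, any two of the $3N$ vectors have squared overlap at most $C\ell/d$. This gives the first bound. It also gives the second, because
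\[
\langle A_i,A_j\rangle=\langle Z_i,Z_j\rangle=\re\big[\langle v_i|u_j\rangle\langle v_j|u_i\rangle+\langle v_i|v_j\rangle\langle u_j|u_i\rangle\big].
\]
The third bound follows from Eq.~\eqref{eq:subg} and a union bound over $N^2$ pairs.

(ii) For fixed $J$, fixed signs and fixed $Y$, we have
\[
\Pr\Big[\sum_{J}\langle X_j,Y\rangle>t\Big]\leq2^ke^{-td/2},\qquad
\Pr\Big[\Big|\sum_J\pm\langle A_j,Y\rangle\Big|>\frac t{\sqrt\ell}\Big]\leq2e^{-ct^2d}.
\]
There are at most $(2N)^k9^{2d}\leq e^{Cd}$ choices of $J$, signs and $Y\in\mathcal N$. Take $t$ to be a large constant. Then, with probability tending to one, $\|\sum_JX_j\|_\infty\leq2t$ and $\|\sum_J\pm A_j\|_\infty\leq2t/\sqrt\ell$ for all $J$ and all signs. This implies (ii).

(iii) Let $\Pi_0$ be the projection of $\reals^N$ onto $\{(\langle B,X_j\rangle)_j:B\in\cT\}$. It has rank at most $d^2$, and we let it act componentwise on $\cT^N$. The $Z_j$ are centered, independent of each other and of $\Pi_0$, and satisfy $\E\norm{Z_j}_2^2=1$. So $\mathbf Z:=(Z_j)_j$ has $\E\norm{\Pi_0\mathbf Z}^2\leq d^2$, and $\norm{\Pi_0\mathbf Z}\leq2d$ with probability at least $3/4$. Fix an outcome for which this bound, (i) and (ii) all hold.

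Given $S$, put $\mathbf E:=(Z_j-SX_j)_j$ and $\eta:=\max_j\norm{Z_j-SX_j}_\infty$. The sequence $(SX_j)_j$ lies in the range of $\Pi_0$, and $\norm{Z_j}_1\leq\sqrt2$. For large $d$ we therefore have
\[
\frac N2\leq\norm{\mathbf Z}^2-\norm{\Pi_0\mathbf Z}^2=\langle\mathbf E,\mathbf Z-\Pi_0\mathbf Z\rangle\leq\sqrt2N\eta+2d\sqrt{Nd}\,\eta\leq2N\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:lower}]
Suppose first that $d$ is large enough for Lemma~\ref{l:planes} and that $\tau_1<1$. For $Y\in\PP$, let $a_j(Y):=\langle X_j,Y\rangle$ if this exceeds $\tau_1$, and $a_j(Y):=0$ otherwise. Likewise, let $b_j(Y):=\langle A_j,Y\rangle$ if its modulus exceeds $\tau_2$, and $b_j(Y):=0$ otherwise. We have $k\tau_1\geq C_1$ and $k\tau_2\geq C_1/\sqrt\ell$. By part (ii) of the lemma, each of the two sequences has fewer than $k$ nonzero entries, and
\[
\norm{a(Y)}_1\leq C_1,\qquad\norm{b(Y)}_1\leq C_1/\sqrt\ell .
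\]
For $0<\theta\leq1$ define
\[
\begin{pmatrix}\alpha_j\\\beta_j\end{pmatrix}:=\begin{pmatrix}\cos\theta-1&-\sin\theta\\\sin\theta&\cos\theta-1\end{pmatrix}\begin{pmatrix}a_j\\b_j\end{pmatrix},\qquad
f_0(Y):=Y+\sum_j\big(\alpha_j(Y)X_j+\beta_j(Y)A_j\big).
\]
Then $\norm\alpha_1\leq M_1:=C_1(\theta^2+\theta/\sqrt\ell)$ and $\norm\beta_1\leq M_2:=2C_1\theta$.

Expand $\langle f_0(Y),f_0(Y')\rangle-\langle Y,Y'\rangle$, and let primes denote coefficients at $Y'$. In the two mixed terms, replace the overlaps of $Y$ and $Y'$ with the $X_j$ and $A_j$ by their truncations. In the quadratic term, replace the Gram matrix of the $X_j$ and $A_j$ by the identity. What remains is
\[
\sum_j\big[(a_j+\alpha_j)(a_j'+\alpha_j')+(b_j+\beta_j)(b_j'+\beta_j')-a_ja_j'-b_jb_j'\big].
\]
This vanishes, because rotations preserve inner products. The total cost of the replacements is at most
\[
2(\tau_1M_1+\tau_2M_2)+\tau_1(M_1+M_2)^2\leq C\,\frac{\theta^2\ell+\theta\sqrt\ell}{d}.
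\]
For $\theta=c\,\omega(d,\eps)$ with $c$ small, this is at most $\eps$. Hence $f_0$ and $f:=\Lambda f_0$ are $\eps$-symmetries.

By part (i) of the lemma, $a_i(X_j)=\delta_{ij}$ and $b_i(X_j)=0$. Thus
\[
f(X_j)=\cos\theta\,\Lambda X_j+\sin\theta\,\Lambda A_j .
\]
For any linear $T$, part (iii) with $S=(T-\cos\theta\,\Lambda)/\sin\theta$ gives $\max_j\norm{f(X_j)-TX_j}_\infty\geq\frac14\sin\theta$, as required.

For the finitely many remaining $d$ we have $\omega(d,\eps)=O(\eps)$, and a simpler map suffices. Send one state $Y_1$ to a pure state at operator-norm distance $\eps$ from it, and fix all other states. This is an $\eps$-symmetry. There are four distinct pure states with $Y_1+Y_2=Y_3+Y_4$, and this relation forces $\Delta_\infty(f)\geq\eps/4$.
\end{proof}

\section{State-valued almost-symmetries are close to symmetries}\label{sec:states}

The maps of Section~\ref{sec:lower} do not in general take values in the states. Requiring this changes the answer.

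\begin{theorem}[Sharp stability of Wigner's theorem]\label{th:states}
\leavevmode
\begin{enumerate}[(i)]
\item Let $f$ be an $\eps$-symmetry whose values are density matrices. Then there is a unitary or antiunitary $U$ such that
\[
\norm{f(X)-UXU^*}_1\leq C\min\{1,\eps\ln d\}\qquad\text{for all }X\in\PP .
\]
\item For all $d\geq2$ and $0<\eps\leq1$ there is an $\eps$-symmetry $f:\PP\to\PP$ with $\Delta_\infty(f)\geq c\min\{1,\eps\ln d\}$.
\end{enumerate}
\end{theorem}

We first show that $f$ preserves Bargmann's triple products~\cite{Barg64} up to $O(\eps)$, rather than the $O(\sqrt\eps)$ one might expect. This lets us pass from states to vectors, where an estimate of Kalton applies.

\begin{lemma}[Triple products]\label{l:triple}
Let $f:\PP\to\PP$ be an $\eps$-symmetry. After composing $f$ with complex conjugation if necessary,
\[
\Tr f(X)f(Y)f(Z)=\Tr XYZ+O(\eps)\qquad\text{for all }X,Y,Z\in\PP .
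\]
\end{lemma}
\begin{proof}
We may assume that $\eps$ is below a small absolute constant. For unit vectors $x$, choose unit vectors $g(x)$ with $f(P_x)=P_{g(x)}$.

\emph{Step 1: if $x\perp y$, then $s:=|\langle g(x)|g(y)\rangle|\leq4\eps$.} We know that $s\leq\sqrt\eps$. On the plane $E$ spanned by $g(x)$ and $g(y)$, the operator $f(P_x)+f(P_y)$ has orthonormal eigenvectors $w_\pm$ with eigenvalues $1\pm s$. For a unit vector $z$ in the span of $x$ and $y$, put $p_\pm:=|\langle w_\pm|g(z)\rangle|^2$. Eq.~\eqref{eq:W} gives $(1+s)p_++(1-s)p_-\geq1-2\eps$. Since $p_++p_-\leq1$, it follows that
\[
p_++p_-\geq1-3\sqrt\eps\qquad\text{and}\qquad s\,(p_--p_+)\leq2\eps .
\]
By the first inequality, projecting the vectors $g(z)$ onto $E$ and normalizing changes their inner products by $O(\sqrt\eps)$. Let $z$ run through six states that form a regular octahedron on the Bloch sphere. The Bloch vectors of the projected images then have the Gram matrix of an octahedron, up to $O(\sqrt\eps)$. Along any unit vector, some vertex of a regular octahedron has component at least $1/\sqrt3>1/2$. Taking the Bloch vector of $w_-$, we find for small $\eps$ a $z$ with $p_--p_+\geq1/2$. Hence $s\leq4\eps$.

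\emph{Step 2: subspaces of bounded dimension.} Let $V\subseteq\comp^d$ have an orthonormal basis $e_1,\dots,e_n$ with $2\leq n\leq5$. By Step~1 there are orthonormal vectors $e'_a=g(e_a)+O(\eps)$. For a unit vector $x\in V$ with coordinates $x_a$, consider the rank-one matrix
\[
M(x)_{ab}:=\langle e_a'|f(P_x)|e_b'\rangle .
\]
Its diagonal entries are $|x_a|^2+O(\eps)$. So the component of $g(x)$ orthogonal to all $e'_a$ has squared norm $O(\eps)$. Consequently, replacing each $f(P_x)$ by $M(x)$ changes traces of double and triple products by $O(\eps)$.

Fix $a<b$, and let $z=(e_a+\zeta e_b)/\sqrt2$ with $\zeta\in\{1,i\}$. By Step~1, the coordinates of $g(z)$ along the other vectors $e'_c$ are $O(\eps)$. Up to $O(\eps)$, the matrix $M(z)$ is therefore the projection onto $(e_a+\zeta'e_b)/\sqrt2$ for some phase $\zeta'$. The two choices of $z$ have transition probability $1/2$, so the two phases $\zeta'$ differ by a factor $\pm i+O(\eps)$. Eq.~\eqref{eq:W} for the pair $x,z$ gives
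\[
\re\big(\zeta'M(x)_{ab}\big)=\re(\zeta x_a\bar x_b)+O(\eps).
\]
Combining the two values of $\zeta$, we obtain
\[
M(x)_{ab}=\phi_{ab}\,\kappa_{ab}(x_a\bar x_b)+O(\eps).
\]
Here $\phi_{ab}$ is a phase and $\kappa_{ab}$ is the identity or complex conjugation, both independent of $x$. The formula extends to $a>b$ with $\phi_{ba}=\bar\phi_{ab}$ and $\kappa_{ba}=\kappa_{ab}$.

Since $M(x)$ is positive of rank one, $M_{ab}M_{bc}M_{ca}\geq0$. For distinct $a,b,c$, apply this to $x=(e_a+e^{it}e_b+e^{it'}e_c)/\sqrt3$ for all real $t,t'$. It forces $\kappa_{ab}=\kappa_{bc}=\kappa_{ca}$ and $\phi_{ab}\phi_{bc}\phi_{ca}=1+O(\eps)$. Thus all $\kappa_{ab}$ agree. After changing the phases of the $e'_b$ so that $\phi_{1b}=1$, all $\phi_{ab}$ are $1+O(\eps)$. Up to $O(\eps)$, it follows that $f$ either preserves all triple products in $V$ or conjugates all of them.

\emph{Step 3: the alternative is global.} Fix a plane in $\comp^d$. It contains a triple with product $(1+i)/4$, and this triple determines the alternative for every $V$ containing the plane. Any other triple lies in such a $V$ of dimension at most five.
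\end{proof}

The next lemma is due to Kalton~\cite{K03}. We include the proof, which combines the dyadic argument of Enflo, Lindenstrauss and Pisier~\cite{ELP} with the idea behind Maurey's extension theorem~\cite{Mau}.

\begin{lemma}[Kalton]\label{l:kalton}
Let $n\geq2$, and let $h:\reals^n\to\reals^n$ be continuous with $h(\lambda x)=\lambda h(x)$ for all $\lambda\in\reals$. Suppose that $\norm{h(x+y)-h(x)-h(y)}\leq\eta(\norm x+\norm y)$ for all $x,y$. Then there is a linear $T$ with $\norm{h(x)-Tx}\leq C\eta\ln n$ for all unit vectors $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:minimax} it suffices to consider a measure $\mu$ with weights $p_j\geq0$ on unit vectors $x_1,\dots,x_{2^L}$, where $2^L\leq2(n^2+1)$. Subtracting the least squares fit from $h$, we may assume $\sum_jp_jh(x_j)x_j^{\mathsf T}=0$. With independent standard Gaussians $\xi_j$, put
\[
S_J:=\sum_{j\in J}\xi_j\sqrt{p_j}\,x_j,\qquad S:=S_{\{1,\dots,2^L\}},\qquad S':=\sum_j\xi_j\sqrt{p_j}\,h(x_j).
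\]
The centered vectors $S$ and $S'$ are jointly Gaussian and uncorrelated, hence independent. Therefore
\[
\dist_\mu(h)^2=\E\norm{S'}^2\leq\E\norm{h(S)-S'}^2 .
\]
Now $h(S)-S'$ is the sum of the defects $h(S_J)-h(S_{J'})-h(S_{J''})$ over all dyadic intervals $J$ with halves $J'$ and $J''$. The defects on one level are independent, and they are centered because $h$ is odd. Each has mean square at most $2\eta^2\sum_{j\in J}p_j$. So each of the $L$ levels has $L^2$-norm at most $\sqrt2\eta$, and $\dist_\mu(h)\leq\sqrt2L\eta$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:states}]
For part (i) we may assume that $\eps\ln d$ is below a small constant. Since $\Tr f(X)^2\geq1-\eps$, each $f(X)$ is within $2\eps$ of a pure state in trace norm. After multiplying $\eps$ by a constant, we may thus assume that $f$ maps into $\PP$ and satisfies the conclusion of Lemma~\ref{l:triple}. We will find a unitary $U$. If complex conjugation was used, undoing it makes $U$ antiunitary.

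Fix unit vectors $e,e'$ with $f(P_e)=P_{e'}$. For $j=(\lambda,X)$ with $|\lambda|=1$ and $X\in\PP$, put
\[
u_j:=\lambda Xe,\qquad v_j:=\lambda f(X)e' .
\]
Lemma~\ref{l:triple} gives $\langle v_j|v_{j'}\rangle=\langle u_j|u_{j'}\rangle+O(\eps)$. We now regard $\comp^d$ as $\reals^{2d}$. Every unit vector has a $4$-representation by the $u_j$, because for a unit vector $w\perp e$
\[
\alpha e+\beta w=(\alpha-\beta)P_ee+2\beta P_{(e+w)/\sqrt2}\,e .
\]
Take odd continuous representations $c(x)$ from Lemma~\ref{l:rep}(i). Set $h(x):=\sum_jc_j(x)v_j$ on the unit sphere and extend $h$ homogeneously. Then $\norm{h(x)}=1+O(\eps)$ on the sphere. By Lemma~\ref{l:rep}(ii), we have $h(u_j)=v_j+O(\eps)$, and $h$ satisfies the hypothesis of Lemma~\ref{l:kalton} with $\eta=O(\eps)$. So there is a real-linear $T$ with
\[
\norm{Tu_j-v_j}=O(\eps\ln d)\qquad\text{for all }j .
\]
The family of pairs $(u_j,v_j)$ is invariant under multiplication by $i$. Hence the complex-linear map $T'x:=\frac12(Tx-iT(ix))$ satisfies the same bound. For unit $x$ this gives $\norm{T'x-h(x)}=O(\eps\ln d)$, so all singular values of $T'$ are $1+O(\eps\ln d)$. The unitary polar factor $U$ of $T'$ therefore satisfies
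\[
\norm{f(Y)e'-UYe}=O(\eps\ln d)\qquad\text{for all }Y\in\PP .
\]

Call $Y\in\PP$ \emph{good} if $\norm{Ye}\geq1/2$. For good $Y$ the last estimate gives $\norm{f(Y)-UYU^*}_1=O(\eps\ln d)$. By Eq.~\eqref{eq:W}, it follows that
\[
\langle U^*f(X)U-X,\,Y\rangle=O(\eps\ln d)\qquad\text{for all }X\in\PP\text{ and all good }Y .
\]
For a unit vector $y$, the identity $P_y=\frac12P_{y+3e}+\frac12P_{y-3e}-9P_e$ expresses $P_y$ through good states, with coefficients of total modulus $19$. So the estimate holds for all $Y\in\PP$, which means $\norm{U^*f(X)U-X}_\infty=O(\eps\ln d)$. This difference has rank at most two, and part (i) follows.\vspace*{5pt}

\textit{Proof of part (ii):} For $d=2$, use the last map in the proof of Thm.~\ref{th:lower}. For $d\geq3$ we use John's spiral~\cite{John}, as in Ref.~\cite{CW}. Let $g(x)_j:=x_j|x_j|^{i\alpha}$ and $f(P_x):=P_{g(x)}$, where
\[
\alpha:=\min\{\eps/2,\ 2\pi/\ln(d-1)\}.
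\]
The inequality $st\,|\ln(s/t)|\leq\frac12|s^2-t^2|$ for $s,t>0$ gives
\[
|\langle g(x)|g(y)\rangle-\langle x|y\rangle|\leq\frac\alpha2\sum_j\big||x_j|^2-|y_j|^2\big|\leq\alpha
\]
for unit vectors. So $f$ is an $\eps$-symmetry.

Let $w\perp e_1$ have $n$ nonzero coordinates of modulus $n^{-1/2}$, with uniformly random positions and independent uniform phases. For $x=(e_1+w)/\sqrt2$ we have $\langle w|f(P_x)|e_1\rangle=\frac12n^{-i\alpha/2}$. On the other hand, for any linear $T$, extended complex-linearly,
\[
\E\,\langle w|T(P_x)|e_1\rangle=\frac1{2(d-1)}\sum_{j\geq2}\langle e_j|T(|e_j\rangle\langle e_1|)|e_1\rangle ,
\]
which does not depend on $n$. Comparing $n=1$ with $n=d-1$ yields
\[
\Delta_\infty(f)\geq\frac14\big|1-(d-1)^{-i\alpha/2}\big|=\frac12\sin\frac{\alpha\ln(d-1)}4\geq c\min\{1,\eps\ln d\}.\qedhere
\]
\end{proof}

\section{Discussion}

Thm.~\ref{th:upper}, Thm.~\ref{th:lower} and the trivial bound $\Delta_2(f)\leq\sqrt2$ together give Eq.~\eqref{eq:summary}. Indeed, $\ln(2+d^{3/2}\eps)\geq(3/2-a)\ln d$ whenever $\eps\geq d^{-a}$.

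Cuesta and Wolf~\cite{CW} phrased their question in terms of the least $\kappa(d)$ such that $\sup_f\Delta_\infty(f)\leq\kappa(d)\eps^p$ for all $\eps$. For $0<p\leq1/2$ the answer is
\[
c\Big(\frac d{\ln d}\Big)^p\leq\kappa(d)\leq C\Big(\frac d{\ln d}\Big)^p ,
\]
and the same holds with $\Delta_2$ in place of $\Delta_\infty$. The upper bound follows from Thm.~\ref{th:upper}(i) and $\min\{1,\sqrt s\}\leq s^p$. The lower bound is Thm.~\ref{th:lower} at $\eps=(\ln d)/d$. For state-valued maps, Thm.~\ref{th:states} gives in the same way the order $(\ln d)^p$ for all $0<p\leq1$.

It follows that a sequence of tolerances $\eps_d$ forces all $\eps_d$-symmetries to be asymptotically linear if and only if $\eps_d=o((\ln d)/d)$. For state-valued maps the condition is $\eps_d=o(1/\ln d)$. The spiral map is thus extremal among state-valued maps, but far from extremal in general.

One range is not settled here. For general $\eps$-symmetries with $\eps\leq d^{-3/2}$, we only show that the worst-case distance lies between $c\,d\eps/\sqrt{\ln d}$ and $C\,d\eps$. The gap closes gradually as $\eps$ grows past $d^{-3/2}$. The reason is that, for such small $\eps$, the estimate $\sqrt k\,\eps$ of Lemma~\ref{l:low} no longer helps on the exceptional subspace of Lemma~\ref{l:smooth}. We do not know whether Eq.~\eqref{eq:summary} extends to all $\eps$.

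\end{document}
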